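\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}

\title{The Levinson--Durbin algorithm for Toeplitz systems in finite precision:
weak stability and sharp error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Levinson--Durbin algorithm solves a symmetric positive definite Toeplitz system of
order $n$ in $O(n^2)$ operations. The classical bound for its rounding errors contains a
factor that can grow faster than any power of $n$ on well conditioned matrices, and weak
stability has been known for bounded $n$ only. We relate the computed recursion to an exact
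isometric Arnoldi process and prove weak stability for all $n$. Let $\kappa$ be the
condition number and $\epsilon$ the unit roundoff. If $n^3\kappa^{3/2}\epsilon$ is below an
absolute constant, then the algorithm does not break down, its backward error is
$O(n^3\kappa^{1/2}\epsilon)$, and its forward error is $O(n^3\kappa^{3/2}\epsilon)$, for every
right-hand side and all signs of the reflection coefficients. We also show that the
exponents $1/2$ and $3/2$ are exact: with rounding to nearest, both bounds are attained up to
powers of $\log\kappa$, for condition numbers up to $\epsilon^{-2/3}$ apart from logarithmic
factors.
\end{abstract}

\section{Introduction}\label{sec1}

In \cite{Levinson}, Levinson gives a recursion that solves
\begin{equation}\label{sys}
Tx=b,\qquad T=(t_{|i-j|})_{i,j=0}^{n-1}\ \mbox{ symmetric positive definite},
\end{equation}
with $O(n^2)$ operations and $O(n)$ storage. Durbin \cite{Durbin} uses its core to solve the
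Yule--Walker equations of all orders below $n$. This core produces the prediction error
filters $a_k$, the prediction error variances $d_k$ and the reflection coefficients
$\gamma_k\in(-1,1)$. It is a basic tool of linear prediction, speech coding and time series
analysis, and in exact arithmetic it is the Szeg\H{o} recursion for orthogonal polynomials on
the unit circle \cite{Golub,Simon}.

Let $\epsilon$ be the unit roundoff and $\kappa=\|T\|\|T^{-1}\|$. Cybenko \cite{Cybenko}
bounds the residual of the computed Yule--Walker solution by a multiple of
\begin{equation}\label{cyb}
\epsilon\prod_{k=1}^{n-1}(1+|\gamma_k|).
\end{equation}
For positive reflection coefficients this is comparable to the residual of the Cholesky
method, and he suggests that the signs do not matter. The experiments of Varah \cite{Varah}
and of Bojanczyk, Brent, de Hoog and Sweet \cite{BBHS} show much larger residuals when the
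signs vary. The latter authors also prove that the Bareiss algorithm, a different $O(n^2)$
method, is stable. Further analyses of Levinson's algorithm and of its split variant
are in \cite{BBH,KC,KW}.

The property that one can still hope for is weak stability in the sense of Bunch \cite{Bunch}.
In the quantitative form used by Brent \cite{Brent}, it requires the relative error to be at
most $\epsilon$ times a polynomial in $n$ whenever $\kappa$ is bounded by a polynomial in $n$.
Brent's survey records that Levinson's algorithm has this property {\em for bounded $n$}.
The restriction cannot be removed by means of \eqref{cyb}: Section~\ref{sec2} gives matrices
with $\kappa=O(n^2)$ for which the product is of order $e^{\sqrt n}$. To the best of our
knowledge, no error bound that is polynomial in both $n$ and $\kappa$ has been proved. Thus it
has been open whether the algorithm is weakly stable and, if it is, which power of $\kappa$
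governs its error.

We answer both questions with an idea of Jia and Li \cite{JiaLi}, who study the joint
bidiagonalization of a matrix pair in the tradition of Paige's analysis of the Lanczos
process \cite{Paige}. They show that the computed coefficients satisfy a cosine--sine
identity however much orthogonality is lost. They also solve the recurrence for the defect of
the computed basis in matrix form, so that the defect appears as a matrix of local errors
times the inverse of one triangular matrix built from the computed coefficients. No product
of stepwise growth factors is ever formed. In our setting the cosine--sine pairs are
$(\gamma_k,\sqrt{1-\gamma_k^2})$, and they define the orthogonal Hessenberg matrix of Gragg's
isometric Arnoldi process \cite{Gragg}. The inverse triangular matrix turns out to be the
Cholesky factor of a Toeplitz matrix. Our results fall into three parts.

First, we will prove that the defects of the computed filters are the local errors, moved by
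orthogonal transformations and shifts, times this Cholesky factor. From this we deduce that
there is no breakdown if $n^3\kappa^{3/2}\epsilon$ is small, and that the computed reflection
coefficients are the exact ones of a Toeplitz matrix spectrally equivalent to $T$.

Second, under the same condition, we will prove that the computed solution $x$ of \eqref{sys}
and the exact solution $x^*$ satisfy
\begin{equation}\label{main}
\frac{\|Tx-b\|}{\|T\|\|x\|}=O(n^3\kappa^{1/2}\epsilon),\qquad
\frac{\|x-x^*\|}{\|x^*\|}=O(n^3\kappa^{3/2}\epsilon),
\end{equation}
with the same bounds for the Yule--Walker equations. These are not first order estimates, and
the constants are absolute. Hence the algorithm is weakly stable.

Third, we will show that neither power of $\kappa$ in \eqref{main} can be lowered. The examples
have floating point entries and order polylogarithmic in $\kappa$, and the errors are those of
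rounding to nearest, not errors chosen by an adversary.

Section~\ref{sec2} describes the algorithm in exact arithmetic. Section~\ref{sec3} relates
the computed process to the isometric Arnoldi process and bounds its loss of orthogonality.
Section~\ref{sec4} proves \eqref{main}, Section~\ref{sec5} constructs the examples, and
Section~\ref{sec6} closes with some open issues.

Vectors lie in $\mathbb R^n$ and have entries $y[0],\dots,y[n-1]$. We write $e_k$ for the
coordinate vectors, $\cS_k={\rm span}(e_0,\dots,e_k)$, $P_k$ for the orthogonal projector on
$\cS_k$, and $T_k=P_kTP_k$. The matrix $Z$ is the down shift, and $J_k$ reverses the entries
$0,\dots,k$ and annihilates the others. Thus $J_kT_k=T_kJ_k$, and $J_ky=ZJ_{k-1}y$ for
$y\in\cS_{k-1}$. The 2-norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\preceq$
is the semidefinite order. The symbol $O(\cdot)$ hides absolute constants only, and
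``sufficiently small'' means below an absolute constant.

\section{Toeplitz matrices and the Levinson--Durbin process}\label{sec2}

Algorithm~\ref{alg1} is the method to be analyzed. We call steps 3--5 the Levinson--Durbin
(LD) process; they do not involve $b$.

\begin{algorithm}[htb]
\caption{The Levinson--Durbin algorithm}\label{alg1}
\begin{algorithmic}[1]
\STATE $a_0=e_0$, \ $d_0=t_0$, \ $\mu_0=b[0]/d_0$, \ $x_0=\mu_0e_0$
\FOR{$k=1,\dots,n-1$}
\STATE $s_k=t_k+a_{k-1}[1]\,t_{k-1}+\cdots+a_{k-1}[k-1]\,t_1$, \quad $\gamma_k=-s_k/d_{k-1}$
\STATE $a_k=a_{k-1}+\gamma_kJ_ka_{k-1}$
\STATE $d_k=(1-\gamma_k^2)d_{k-1}$
\STATE $\mu_k=(b[k]-e_k^TTx_{k-1})/d_k$, \quad $x_k=x_{k-1}+\mu_kJ_ka_k$
\ENDFOR
\end{algorithmic}
\end{algorithm}

We recall the classical facts \cite[\S4.7]{Golub}, \cite[Chapter 1]{Simon}. In exact
arithmetic $|\gamma_k|<1$, the vector $x_{n-1}$ solves \eqref{sys}, and
\begin{equation}\label{yw}
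a_k\in\cS_k,\qquad a_k[0]=1,\qquad T_ka_k=d_ke_0 .
\end{equation}
Rows $1,\dots,k$ of the last relation are the Yule--Walker equations. Conversely, any $t_0>0$
and $\gamma_1,\dots,\gamma_{n-1}\in(-1,1)$ arise from exactly one symmetric positive definite
Toeplitz matrix. Put
$$
\rho_k=\sqrt{1-\gamma_k^2},\qquad p_k=a_k/\sqrt{d_k},\qquad q_k=J_kp_k,\qquad
Q=(q_0,\dots,q_{n-1}).
$$
Then $Q$ is upper triangular and
\begin{equation}\label{chol}
Q^TTQ=I,\qquad \|Q\|^2=\|T^{-1}\|,\qquad \|Q^{-1}\|^2=\|T\| .
\end{equation}

Step 4 reads $\rho_kp_k=p_{k-1}+\gamma_kZq_{k-1}$ and $\rho_kq_k=Zq_{k-1}+\gamma_kp_{k-1}$.
Solving for $Zq_{k-1}$ and $p_k$ gives
$$
(Zq_{k-1},\,p_k)=(p_{k-1},\,q_k)\,\Theta_k,\qquad
\Theta_k=\begin{pmatrix}-\gamma_k&\rho_k\\ \rho_k&\gamma_k\end{pmatrix}.
$$
Let $\Omega_k$ be the identity matrix with $\Theta_k$ placed in rows and columns $k-1,k$. Then
$\Omega=\Omega_1\cdots\Omega_{n-1}$ is orthogonal and upper Hessenberg, with subdiagonal
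$\rho_1,\dots,\rho_{n-1}$. Since $p_0=q_0$, we have $Q\Omega=(Zq_0,\dots,Zq_{n-2},p_{n-1})$, so
\begin{equation}\label{arn}
(ZQ-Q\Omega)P_{n-2}=0 .
\end{equation}
This is the isometric Arnoldi relation \cite{Gragg}. Our first lemma limits the cancellation
in step 4, even when $|\gamma_k|$ is close to one.

\begin{lemma}\label{lem:cancel}
For $1\le k\le n-1$ it holds that $\|a_{k-1}\|/\sqrt{d_k}\le k\|Q\|$.
\end{lemma}

\begin{proof}
Let $X=(q_0,\dots,q_{k-1})$, let $H$ be the leading $k\times k$ block of $\Omega$, and let $u$ be
the last coordinate vector of $\mathbb R^k$. By \eqref{arn}, $ZX=XH+\rho_kq_ku^T$. The last row
of $X$ is zero, so $X=Z^TXH+\rho_kZ^Tq_ku^T$. Iterating and using $(Z^T)^kX=0$, we get
$$
X=\rho_k\sum_{j=0}^{k-1}(Z^T)^{j+1}q_ku^TH^j .
$$
As $\|H\|\le1$, this gives $\|q_{k-1}\|\le k\rho_k\|q_k\|$. Finally,
$\|a_{k-1}\|/\sqrt{d_k}=\|q_{k-1}\|/\rho_k$.
\end{proof}

The next lemma compares two spectrally equivalent matrices.

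\begin{lemma}\label{lem:pert}
Let $\bar T$ be symmetric Toeplitz with $(1-\tau)T\preceq\bar T\preceq(1+\tau)T$ and
$\tau\le1/2$, and let $\bar d_k,\bar\gamma_k$ belong to $\bar T$. Then $|\bar d_k/d_k-1|\le\tau$
and $|\bar\gamma_k-\gamma_k|=O(\tau)(1-|\gamma_k|)$.
\end{lemma}

\begin{proof}
By \eqref{yw}, $d_k$ is the minimum of $y^TTy$ over $y\in\cS_k$ with $y[0]=1$. If we also
require $y[k]=\pm1$, the minimizer is $a_{k-1}\pm J_ka_{k-1}$ and the minimum is
$2d_{k-1}(1\mp\gamma_k)$. Each of these minima changes by a factor in $[1-\tau,1+\tau]$ when $T$
is replaced by $\bar T$.
\end{proof}

We can now see that the product in \eqref{cyb} is not controlled by $n$ and $\kappa$
polynomially. Take $t_0=1$ and $\gamma_k=\pm n^{-1/2}$, with the sign chosen so that
$\gamma_ka_{k-1}^TJ_ka_{k-1}\le0$. Then $\|a_k\|^2\le(1+1/n)^k\le e$ and $d_k\ge1/e$. Hence
$\|T^{-1}\|\le\|Q\|_F^2\le e^2n$ and $\kappa\le e^2n^2$, whereas the product equals
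$e^{\sqrt n+O(1)}$. For these matrices \eqref{main} gives a forward error $O(n^6\epsilon)$.

\section{The Levinson--Durbin process in finite precision}\label{sec3}

We adopt the standard model \cite{Higham}: each operation commits a relative error of modulus
at most $\epsilon$, there is no overflow or underflow, and $n\epsilon\le0.01$. Sums may be
evaluated in any order, and the entry $a_k[0]=1$ is copied without error. In this and the
following sections $a_k,d_k,\gamma_k,\mu_k,x_k$ are the {\em computed} quantities, and a star
marks the exact ones. We say that the process {\em completes} if $|\gamma_k|<1$ and $d_k>0$
for all $k$. In that case $d_k\le2t_0$, and the usual bounds for inner products give
\begin{align}
a_k&=(I+\gamma_kJ_k)a_{k-1}+f_k, & \|f_k\|&=O(\epsilon)\|a_{k-1}\|,\label{loc1}\\
e_k^TTa_{k-1}&=-\gamma_kd_{k-1}+\eta_k, & |\eta_k|&=O(k\epsilon)\|T\|\|a_{k-1}\|,\label{loc2}\\
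d_k&=(1-\gamma_k^2)d_{k-1}-\zeta_k, & |\zeta_k|&=O(\epsilon)d_{k-1},\label{loc3}
\end{align}
with $f_k\in\cS_k$. Define the residuals $r_k=T_ka_k-d_ke_0$. Then $r_0=0$, and by \eqref{loc2},
$$
T_ka_{k-1}=d_{k-1}(e_0-\gamma_ke_k)+r_{k-1}+\eta_ke_k .
$$
Multiplying by $I+\gamma_kJ_k$, which commutes with $T_k$, we obtain
\begin{equation}\label{res}
r_k=(I+\gamma_kJ_k)(r_{k-1}+\eta_ke_k)+g_k,\qquad g_k=T_kf_k+\zeta_ke_0,
\end{equation}
where $\|g_k\|=O(\epsilon)\|T\|\|a_{k-1}\|$. A recurrence of this kind underlies the analysis
in \cite{Cybenko}; taking norms in it step by step produces the product \eqref{cyb}.

\subsection{Relationships between the LD process and the isometric Arnoldi process}

Suppose that the process completes. Then $t_0$ and the computed $\gamma_k$ determine a
symmetric positive definite Toeplitz matrix $\bar T$. We write $\bar a_k,\bar d_k,\bar q_k,\bar Q$
for its exact quantities from Section~\ref{sec2}, and $\bar\kappa$ for its condition number. The
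numbers $\rho_k$ and the matrix $\Omega$ are formed exactly from the computed $\gamma_k$. So
$\Omega$ is orthogonal whatever errors have occurred, and \eqref{chol}, \eqref{arn} and
Lemma~\ref{lem:cancel} hold for $\bar T$ and $\bar Q$. The following lemma is the core of the
analysis.

\begin{lemma}\label{lem:key}
Let $y_0=0$ and $y_k=(I+\gamma_kJ_k)(y_{k-1}+\eta_ke_k)+g_k$ for $1\le k\le n-1$, with
arbitrary $\eta_k\in\mathbb R$ and $g_k\in\cS_k$. Let $Y$ have the columns
$J_ky_k/\sqrt{\bar d_k}$, $0\le k\le n-1$. Then
\begin{equation}\label{key}
\|Y\bar Q^{-1}\|_F\le2n\|\bar Q^{-1}\|\sum_{k=1}^{n-1}
\left(\frac{|\eta_k|}{\sqrt{\bar d_{k-1}}}+\frac{\|g_k\|}{\sqrt{\bar d_k}}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $v_k=y_k/\sqrt{\bar d_k}$, $u_k=J_kv_k$ and
$h_k=(\eta_k(e_k+\gamma_ke_0)+g_k)/\sqrt{\bar d_k}$. Then
$$
\rho_kv_k=v_{k-1}+\gamma_kZu_{k-1}+\rho_kh_k,\qquad
\rho_ku_k=Zu_{k-1}+\gamma_kv_{k-1}+\rho_kJ_kh_k,
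$$
and therefore
\begin{equation}\label{rot}
(Zu_{k-1},\,v_k)=(v_{k-1},\,u_k)\,\Theta_k+\big(-\rho_kJ_kh_k,\ (I-\gamma_kJ_k)h_k\big).
\end{equation}
The last term is the sum of a part due to $g_k$ and a part due to $\eta_k$. The squared Frobenius
norm of the first is at most
$(\rho_k^2+(1+|\gamma_k|)^2)\|g_k\|^2/\bar d_k\le4\|g_k\|^2/\bar d_k$. Since
$(I-\gamma_kJ_k)(e_k+\gamma_ke_0)=\rho_k^2e_k$, that of the second is $2\eta_k^2/\bar d_{k-1}$.

Let $Y^{(k)}=(Zu_0,\dots,Zu_{k-1},v_k,u_{k+1},\dots,u_{n-1})$, so that $Y^{(0)}=Y$. By
\eqref{rot}, $Y^{(k)}$ is $Y^{(k-1)}\Omega_k$ plus the term just estimated, padded with zero
columns. The $\Omega_k$ are orthogonal, so $Y^{(n-1)}=Y\Omega+G$, where $\|G\|_F$ is at most
twice the sum in \eqref{key}. In particular, $(ZY-Y\Omega)P_{n-2}=GP_{n-2}$.

Set $M=Y\bar Q^{-1}$. Subtracting $M$ times the relation \eqref{arn} for $\bar Q$ gives
$(ZM-MZ)\bar QP_{n-2}=GP_{n-2}$. We multiply on the right by $\bar Q^{-1}Z^T$, whose columns lie
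in $\cS_{n-2}$. Because $ZZ^T=I-e_0e_0^T$ and $Me_0=0$, the result is
$ZMZ^T-M=G\bar Q^{-1}Z^T$. Hence
\begin{equation}\label{disp}
M=-\sum_{j=0}^{n-1}Z^j\,G\bar Q^{-1}(Z^T)^{j+1},
\end{equation}
and \eqref{key} follows.
\end{proof}

Formula \eqref{disp} plays the role that \cite[Lemma 3.1]{JiaLi} plays for joint
bidiagonalization. Summing a displacement equation for the error is also the device used for
the Bareiss algorithm in \cite{BBHS}.

From now on $Q$ denotes the matrix of scaled computed filters, with columns
$q_k=J_ka_k/\sqrt{\bar d_k}$. Let $L$ be the lower triangular matrix that has the diagonal
entries $d_k/\sqrt{\bar d_k}$ and agrees with $TQ$ below the diagonal. In exact arithmetic
$Q=\bar Q$ and $TQ=L$.

\begin{theorem}\label{thm:struct}
Suppose that the process completes and that $n^3\bar\kappa^{1/2}\epsilon$ is sufficiently small.
Then
\begin{equation}\label{struct}
Q=(I+M_1)\bar Q,\qquad TQ=L+M_2\bar Q,
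\end{equation}
where $\|M_1\|_F=O(n^3\bar\kappa^{1/2}\epsilon)$ and
$\|M_2\|_F=O(n^3\bar\kappa^{1/2}\epsilon)\|T\|$.
\end{theorem}

\begin{proof}
Define $M_1$ and $M_2$ by \eqref{struct}. Then $\|a_k\|\le(1+\|M_1\|)\|\bar a_k\|$. By
\eqref{loc1}, Lemma~\ref{lem:key} applies to $y_k=a_k-\bar a_k$ with forcing terms $0$ and
$f_k$, and here $Y=Q-\bar Q$. With Lemma~\ref{lem:cancel} we get
$$
\|M_1\|_F=O(n\epsilon)\|\bar Q^{-1}\|(1+\|M_1\|)\sum_{k=1}^{n-1}k\|\bar Q\|
=O(n^3\bar\kappa^{1/2}\epsilon)(1+\|M_1\|).
$$
This proves the first bound and shows that $\|M_1\|\le1/4$.

Next take $y_k=r_k$ and use \eqref{res}. The vector
$J_kr_k/\sqrt{\bar d_k}=T_kq_k-(d_k/\sqrt{\bar d_k})e_k$ is column $k$ of $TQ-L$, so
$Y=M_2\bar Q$. By \eqref{loc2} and Lemma~\ref{lem:cancel}, the $k$th term of the sum in
\eqref{key} is $O(k\epsilon)\|T\|\|\bar Q\|$. This proves the second bound.
\end{proof}

The theorem assumes completion, and it is stated in terms of $\bar T$, which depends on the
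rounding errors. We remove both drawbacks next.

\subsection{Loss of orthogonality of the computed filters}

The exact $q_k$ are orthonormal in the $T$-inner product. The following theorem shows that the
loss of this orthogonality is governed by
\begin{equation}\label{xi}
\xi=n^3\kappa^{3/2}\epsilon .
\end{equation}

\begin{theorem}\label{thm:orth}
If $\xi$ is sufficiently small, then the process completes, $d_k/\bar d_k=1+O(n\kappa\epsilon)$,
$\|Q^TTQ-I\|=O(\xi)$, and
\begin{equation}\label{equiv}
(1-O(\xi))\,T\preceq\bar T\preceq(1+O(\xi))\,T .
\end{equation}
In particular, Theorem~\ref{thm:struct} holds with $\kappa$ in place of $\bar\kappa$.
\end{theorem}

\begin{proof}
We first prove the estimates under the provisional assumption that
\begin{equation}\label{prov}
\mbox{the process completes and }\ \tfrac12T\preceq\bar T\preceq2T .
\end{equation}
Then $\bar\kappa\le4\kappa$ and $\|T\|\|\bar Q\|^2\le2\kappa$. Also
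$\rho_k^2=\bar d_k/\bar d_{k-1}\ge\lambda_{\min}(\bar T)/t_0\ge1/(4\kappa)$. So \eqref{loc3}
gives $d_k/\bar d_k=(1+O(\kappa\epsilon))\,d_{k-1}/\bar d_{k-1}$, and hence
$d_k/\bar d_k=1+O(n\kappa\epsilon)$.

By \eqref{struct}, $Q^TTQ=Q^TL+Q^TM_2\bar Q$, and $Q^TL$ is lower triangular with diagonal
entries $d_k/\bar d_k$. Thus the symmetric matrix $Q^TTQ-\diag(d_k/\bar d_k)$ agrees with
$Q^TM_2\bar Q$ on and above the diagonal. Its Frobenius norm is therefore at most
$\sqrt2\|Q\|\|M_2\|_F\|\bar Q\|=O(\xi)$, which gives $\|Q^TTQ-I\|=O(\xi)$. Moreover,
$$
\|T^{1/2}(Q-\bar Q)\|\le\|T\|^{1/2}\|M_1\|\|\bar Q\|=O(n^3\kappa\epsilon).
$$
Hence $\|\bar Q^TT\bar Q-I\|=O(\xi)$. As $\bar Q^T\bar T\bar Q=I$, this is \eqref{equiv}.

It remains to establish \eqref{prov}. Record the relative errors $\delta_1,\delta_2,\dots$ of the
actual run, and set them to zero for any operation that is not reached. For $\tau\in[0,1]$
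consider the run with the relative errors $\tau\delta_i$, which also obeys the standard model.
Let $\mathcal I$ be the set of $\tau$ for which this run satisfies \eqref{prov}. Clearly
$0\in\mathcal I$. All quantities of the run depend continuously on $\tau$ as long as no $d_k$
vanishes, and so does $\bar T=(\bar Q\bar Q^T)^{-1}$ as long as all $|\gamma_k|<1$. At a point
of $\mathcal I$, \eqref{equiv} makes the inequalities in \eqref{prov} strict, so $\mathcal I$ is
open in $[0,1]$. On $\mathcal I$ we have the uniform bounds $d_k\ge\lambda_{\min}(T)/4$ and
$1-\gamma_k^2\ge1/(4\kappa)$. By induction on $k$ they persist at limit points, so
$\mathcal I$ is closed. Therefore $1\in\mathcal I$.
\end{proof}

So the computed reflection coefficients lie in $(-1,1)$, which means that the lattice filter
they define is stable. They are the exact coefficients of a Toeplitz matrix whose quadratic
form is within a factor $1+O(\xi)$ of that of $T$.

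\section{The Levinson method for Toeplitz systems}\label{sec4}

We now turn the structural results into bounds for the output of Algorithm~\ref{alg1}.

\subsection{Residual norms and accuracy}

We begin with the Yule--Walker equations.

\begin{theorem}\label{thm:durbin}
If $\xi$ is sufficiently small, then for all $k$
\begin{gather*}
\|T_ka_k-d_ke_0\|=O(n^3\kappa^{1/2}\epsilon)\|T\|\|a_k\|,\qquad
\|a_k-a_k^*\|=O(\xi)\|a_k^*\|,\\
|d_k-d_k^*|=O(\xi)\,d_k^*,\qquad |\gamma_k-\gamma_k^*|=O(\xi)(1-|\gamma_k^*|).
\end{gather*}
\end{theorem}

\begin{proof}
We have $J_kr_k=\sqrt{\bar d_k}\,M_2\bar q_k$ and $\|\bar a_k\|\le2\|a_k\|$, which gives the first
bound. The vector $a_k-a_k^*$ is supported on the indices $1,\dots,k$, and on these indices
$T_k(a_k-a_k^*)$ agrees with $r_k$. The inverse of a principal submatrix of $T$ has norm at most
$\|T^{-1}\|$. Hence $\|a_k-a_k^*\|\le\|T^{-1}\|\|r_k\|=O(\xi)\|a_k\|$, which gives the second
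bound. The other two follow from Theorem~\ref{thm:orth} and Lemma~\ref{lem:pert}.
\end{proof}

For a general right-hand side the solution is a combination of all the filters, possibly with
heavy cancellation. Adding the bounds of Theorem~\ref{thm:durbin} would then lose another
factor $\kappa^{1/2}$. The factored form $M_2\bar Q$ in \eqref{struct} avoids this loss.

\begin{theorem}\label{thm:main}
If $\xi$ is sufficiently small, then for every $b\ne0$ the computed solution $x=x_{n-1}$
satisfies
$$
(T+\Delta T)x=b,\qquad \|\Delta T\|=O(n^3\kappa^{1/2}\epsilon)\|T\|,\qquad
\|x-x^*\|=O(n^3\kappa^{3/2}\epsilon)\|x^*\| .
$$
In particular, Algorithm~\ref{alg1} is weakly stable on the class of all symmetric positive
definite Toeplitz matrices.
\end{theorem}

\begin{proof}
Put $h[k]=\mu_k\sqrt{\bar d_k}$, $\omega=\|Q\|\|h\|$ and $x_{-1}=0$. Step 6 gives
\begin{align*}
x_k&=x_{k-1}+h[k]q_k+f_k', & \|f_k'\|&=O(\epsilon)(\|x_{k-1}\|+\omega),\\
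\mu_kd_k&=b[k]-e_k^TTx_{k-1}+\eta_k', & |\eta_k'|&=O(n\epsilon)(|b[k]|+\|T\|\|x_{k-1}\|).
\end{align*}
Thus $x_k=QP_kh+\Delta x_k$ with $\Delta x_k=f_0'+\dots+f_k'$. By induction,
$\|x_k\|\le2\omega$ and $\|\Delta x_k\|=O(n\epsilon)\omega$. The definition of $L$ shows that
$$
(Lh)[k]=e_k^TT(x_{k-1}-\Delta x_{k-1})+\mu_kd_k=b[k]+\eta_k'-e_k^TT\Delta x_{k-1},
$$
so $\|Lh-b\|=O(n\epsilon)\|b\|+O(n^{3/2}\epsilon)\|T\|\omega$.

Now $\omega\le\|Q\|\|\bar Q^{-1}\|\|\bar Qh\|=O(\kappa^{1/2})\|\bar Qh\|$. Hence
$x=(I+M_1)\bar Qh+\Delta x_{n-1}$ implies $\|\bar Qh\|\le2\|x\|$. By \eqref{struct},
$$
Tx-b=(Lh-b)+M_2\bar Qh+T\Delta x_{n-1},
$$
and so $\|Tx-b\|=O(n^3\kappa^{1/2}\epsilon)\|T\|\|x\|+O(n\epsilon)\|b\|$. The last term is
absorbed by using $\|b\|\le\|T\|\|x\|+\|Tx-b\|$. In particular $x\neq0$, and we may take
$\Delta T=(b-Tx)x^T/\|x\|^2$. Finally, $\|x-x^*\|\le\|T^{-1}\|\|Tx-b\|=O(\xi)\|x\|$.
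\end{proof}

\subsection{Iterative refinement}

Theorem~\ref{thm:main} is the input needed by the standard theory of refinement in working
precision \cite{JW}. Let $x^{(0)}=x$. To obtain $x^{(j+1)}$, compute $b-Tx^{(j)}$, apply
Algorithm~\ref{alg1} to it, and add the result to $x^{(j)}$.

\begin{corollary}\label{cor:ir}
There is an absolute constant $c_1$ such that, if $\xi$ is sufficiently small,
$$
\|b-Tx^{(j)}\|=O\big(n^3\kappa^{1/2}\epsilon\,(c_1\xi)^j+n^{3/2}\epsilon\big)\|T\|\|x^*\| .
$$
\end{corollary}

\begin{proof}
Suppose that $\|x^{(j)}\|\le2\|x^*\|$ and that the bound holds for $j$, as is true for $j=0$.
The computed residual $r$ has the error $O(n^{3/2}\epsilon)\|T\|\|x^*\|$. By
Theorem~\ref{thm:main}, the computed correction $u$ satisfies $\|r-Tu\|=O(\xi)\|r\|$. It follows
that $\|x^{(j)}+u-x^*\|=O(\xi)\|x^*\|$, so $\|x^{(j+1)}\|\le2\|x^*\|$ and
$$
\|b-Tx^{(j+1)}\|\le c_1\xi\|b-Tx^{(j)}\|+O(n^{3/2}\epsilon)\|T\|\|x^*\| .
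$$
Summing the geometric series completes the induction.
\end{proof}

For example, one step gives the backward error $O(n^{3/2}\epsilon)$ when
$n^{9/2}\kappa^2\epsilon$ is sufficiently small. Each step takes $O(n^2)$ operations and $O(n)$
storage.

\section{Examples attaining the bounds}\label{sec5}

In this section the arithmetic is binary floating point with unbounded exponent range and
rounding to nearest. The sum $s_k$ is evaluated from left to right as written in step 3, with
each product and each addition rounded. Besides the standard model we use two facts. Rounding
is monotone, and distinct floating point numbers of modulus at least $X$ differ by at least
$\epsilon X$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. For every sufficiently large
even $m$ and every precision with $\epsilon\le m^{-C}3^{-3m/2}$, there is a symmetric positive
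definite Toeplitz matrix $T$ with floating point entries, $n\le2m^6$ and
$m^{-C}3^m\le\kappa\le m^C3^m$, for which the LD process completes and
$$
\frac{\|r_{n-1}\|}{\|T\|\|a_{n-1}\|}\ge m^{-C}\kappa^{1/2}\epsilon,\qquad
\frac{\|a_{n-1}-a_{n-1}^*\|}{\|a_{n-1}^*\|}\ge m^{-C}\kappa^{3/2}\epsilon .
$$
For $b=e_{n-1}$, the same lower bounds hold for the two quotients in \eqref{main}.
\end{theorem}

The construction has three stages. In the first, the filters grow near the frequency $\pi$, so
that the sums $s_k$ discard many digits of $t_k$. In a short second stage we alter these digits.
This gives two matrices with the same computed filters and different residuals. The third stage
amplifies the difference near the frequency $0$, without a comparable growth of the filters or
of $\kappa$.

\subsection{A reference matrix}

Let $K$ be a large absolute constant, and put
$$
w=\lceil K\ln m\rceil,\qquad l=m+w,\qquad \sigma=m^{-5},\qquad
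\Gamma=3^{m/2},\qquad W=3^{w/2}.
$$
Then $m^{K/2}\le W\le m^K$. Let $N$ be the least integer for which
$\Gamma_1=((1+\sigma)/(1-\sigma))^{N/2}$ is at least $\Gamma$. Then $N\le m^6$ and
$\Gamma_1\le2\Gamma$. We take $n=l+N+2$.

We write $X\lesssim Y$ if $X\le m^cY$ for all large $m$, with an absolute constant $c$ that is
{\em independent of $K$ and $C$}. We write $X\approx Y$ if also $Y\lesssim X$. By the choice of
$K$, a quantity that is $\lesssim1/W$ is smaller than any power of $1/m$ that we need. We will
take $C\ge4K$, so that
\begin{equation}\label{small}
\epsilon W^3\Gamma^3\le1/W .
\end{equation}
A vector $y$ is identified with the polynomial $y(z)=\sum y[i]z^i$, where $z=e^{{\rm i}\theta}$
and $|\theta|\le\pi$. The norms $\|y\|$, $\|y\|_1$ and $\max_\theta|y(z)|$ agree in the sense of
$\approx$.

Let $T^\circ$ be the Toeplitz matrix with $t_0^\circ=1$ and the reflection coefficients
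$$
\gamma_k^\circ=
\begin{cases}
(-1)^{k-1}/2, & 1\le k\le m,\\
1/2, & m<k\le l,\\
\sigma, & l<k\le n-2,\\
0, & k=n-1 .
\end{cases}
$$
Its exact quantities carry the superscript $\circ$. Put $\Pi_k=\prod_{j\le k}(1+|\gamma_j^\circ|)$,
so that $\|a_k^\circ\|_1\le\Pi_k$. Since $a_k^\circ(1)=(1+\gamma_k^\circ)a_{k-1}^\circ(1)$ and $m$
is even, we have
\begin{equation}\label{vals}
p_l^\circ(1)=W,\qquad p_{n-1}^\circ(1)=W\Gamma_1,\qquad
\frac{\Pi_l}{\sqrt{d_l^\circ}}=W\Gamma,\qquad
\frac{\Pi_{n-1}}{\sqrt{d_{n-1}^\circ}}=W\Gamma\Gamma_1 .
\end{equation}

Each stage is a piece of the recursion for the Geronimus polynomials \cite{Simon}, and we
estimate it by transfer matrices. The column $(p_k^\circ(z),q_k^\circ(z))^T$ is obtained from
its predecessor by applying $S(\gamma_k^\circ,z)$, where
$$
S(\gamma,z)=\frac1{\sqrt{1-\gamma^2}}\begin{pmatrix}1&\gamma z\\ \gamma&z\end{pmatrix},\qquad
\|S(\gamma,z)\|=\left(\frac{1+|\gamma|}{1-|\gamma|}\right)^{1/2}.
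$$
The matrix $\hat S=z^{-1/2}S$ has determinant one and trace $2\cos(\theta/2)/\sqrt{1-\gamma^2}$.
Hence $\hat S^j=U_{j-1}\hat S-U_{j-2}I$, where the Chebyshev polynomials $U_j$ of the second
kind are evaluated at half the trace. This gives
\begin{equation}\label{ell}
\|S(\gamma,z)^j\|\le3(j+1)\qquad\mbox{if }\ |\gamma|\le\min\{1/2,\,|\sin(\theta/2)|\}.
\end{equation}

\begin{lemma}\label{lem:ref}
The reference matrix has the following properties.
\begin{itemize}
\item[\rm(a)] $\|p_k^\circ\|\lesssim\Gamma$ for $k\le l$, \ $\|p_{n-1}^\circ\|\approx W\Gamma$, \
$\|T^\circ\|\approx1$, and $\|(T^\circ)^{-1}\|\approx W^2\Gamma^2$.
\item[\rm(b)] For $|\theta|\le m^{-4}$, both $a_l^\circ(z)$ and $(J_la_l^\circ)(z)$ equal
$a_l^\circ(1)(1+O(1/m))$.
\item[\rm(c)] $|t_i^\circ|\ge1/3$ for $i\le m$.
\item[\rm(d)] $2^{m-k}\Pi_m/m\le\|a_k^\circ\|_1\lesssim\Pi_m$ for $m\le k\le l$, where
$\Pi_m=(3/2)^m$.
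\end{itemize}
\end{lemma}

\begin{proof}
With $D=\diag(1,-1)$ we have $S(\gamma_k^\circ,z)=D^kS(-1/2,-z)D^{k-1}$ for $k\le m$. By
\eqref{ell}, any product of consecutive factors of the first stage has norm at most $3(m+1)$
for $|\theta|\le\pi/2$. Its norm is at most $\Gamma$ for all $\theta$. Likewise, products within
the second or the third stage have norm $\lesssim1$ for $|\theta|\ge\pi/2$, and norm at most $W$
or $\Gamma_1$, respectively, for all $\theta$. As $W\le\Gamma$ for large $m$, we get
$|p_k^\circ(z)|\lesssim\Gamma$ for $k\le l$ and $|p_k^\circ(z)|\lesssim W\Gamma$ for all $k$.
Together with \eqref{vals}, \eqref{chol} and $1\le\|T^\circ\|\le n$, this proves (a).

Differentiate the product of the first $l$ factors with respect to $\theta$. For
$|\theta|\le\pi/2$ each of the $l$ terms has norm $O(m^2W)$. Since
$p_l^\circ(1)=q_l^\circ(1)=W$, we obtain (b).

Let $u\in\cS_m$ have the entries $(-1)^i$. For $k\le m$ we have $a_k^\circ(-1)=2^{-k}$ and
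$d_k^\circ=(3/4)^k$. Therefore, on $\cS_m$,
$$
u^T(T_m^\circ)^{-1}u=\sum_{k=0}^m q_k^\circ(-1)^2=\sum_{k=0}^m3^{-k}\le\tfrac32 .
$$
So $T_m^\circ-\frac23uu^T$ is positive semidefinite, with diagonal entries $1/3$ on $\cS_m$.
Thus $|t_i^\circ-\frac23(-1)^i|\le1/3$, which proves (c).

For $k\le m$ the polynomials $y_k(z)=a_k^\circ(-z)$ satisfy $y_k=(I-\frac12J_k)y_{k-1}$. The
functional $y\mapsto\sum_i(2i-k)y[i]$ on $\cS_k$ changes sign under $J_k$. Its value $\psi_k$ at
$y_k$ therefore obeys $\psi_k=\frac32(\psi_{k-1}-2^{1-k})$, with $\psi_0=0$. Hence
$m\|a_m^\circ\|_1\ge|\psi_m|\ge(3/2)^m$. Each step of the second stage at most halves the 1-norm.
This is the lower bound in (d), and the upper bound follows from (a) and
$\sqrt{d_m^\circ}\,\Gamma=\Pi_m$.
\end{proof}

Call a symmetric Toeplitz matrix $T$ {\em admissible} if its entries are floating point numbers,
$t_0=1$, and $|t_k-t_k^\circ|\le\epsilon\Gamma$ for all $k$. By Lemma~\ref{lem:ref}(a) and
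\eqref{small}, such a matrix satisfies $\|(T^\circ)^{-1}\|\|T-T^\circ\|\lesssim1/W$. So it is
positive definite, $\frac12T^\circ\preceq T\preceq2T^\circ$, $\kappa\approx W^2\Gamma^2$ and
$\xi\lesssim1/W$. In particular $|t_k|\le1$, and the process completes. The argument in the
proof of Theorem~\ref{thm:durbin} gives
$\|a_k^*-a_k^\circ\|\le\|T^{-1}\|\|T-T^\circ\|\|a_k^\circ\|$. With that theorem and
Lemma~\ref{lem:pert}, we conclude that
\begin{equation}\label{close}
|\gamma_k-\gamma_k^\circ|\lesssim1/W,\qquad \|a_k-a_k^\circ\|_1\lesssim\|a_k^\circ\|_1/W .
\end{equation}
Step $k$ reads only $t_0,\dots,t_k$, and any initial segment within the tolerance extends to an
admissible matrix by rounding the remaining $t_j^\circ$. So \eqref{close} may be used while the
entries are being chosen.

\subsection{Two matrices with the same computed filters}

The next lemma is the only place where the details of rounding enter.

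\begin{lemma}\label{lem:twin}
There are admissible matrices $T$ and $T'$ for which the computed $\gamma_k,a_k,d_k$ coincide
for all $k\le l$, while the difference $y=r_l'-r_l$ of the residuals satisfies
\begin{equation}\label{twin}
y(1)\gtrsim\epsilon\Pi_l,\qquad \|y\|_1\le2y(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $t_k=t_k'=\fl(t_k^\circ)$ for $k\le m$ and for $k>l$. Let $m<k\le l$, and suppose that the
earlier entries are within the tolerance and that the two runs agree up to step $k-1$. Write
$a=a_{k-1}$ and $\alpha=\|a\|_1$. By Lemma~\ref{lem:ref}(d) and \eqref{close},
$1.4^m\le\alpha\lesssim\Pi_m$ for large $m$, and $\alpha\approx\Pi_m$ if $k=m+1$.

Split $s_k$ into the {\em head}, formed by the first $k-m$ terms, and the {\em tail}, formed by
the last $m$ terms. The tail involves only $t_m,\dots,t_1$, so its products are the same in both
runs. Induction on step 4 gives $|a_j[i]|\le(1+\epsilon)^{2j}\binom ji$. Hence the moduli of the
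coefficients in the head sum to at most $\beta=2w(2m)^w$, and $(1+\beta)^w\le1.1^m$ for large
$m$. The computed head differs from the exact head by $O(w\epsilon\beta)$.

For real $h$, let $\Psi(h)$ be the result of adding the computed tail products to $h$, one by one
with rounding. Let $h_0$ be the exact head formed from $t_k^\circ$ and the earlier entries of
$T$, so that $|h_0|\le\beta$. We claim that $\Psi$ is constant on some interval
$\mathcal J\subset[h_0,h_0+\epsilon\alpha]$ of length $\omega=\epsilon\alpha/m^3$.

By Lemma~\ref{lem:ref}(c), one of the tail products has modulus at least $\alpha/(4m)$. So at
$h=h_0$, the partial sum just before or just after this product has modulus at least
$\alpha/(10m)$. This partial sum is not $h_0$ itself, and we call it $\Psi_1(h)$. It is a
nondecreasing function of $h$ with floating point values. On $[h_0,h_0+\epsilon\alpha]$ it differs
from the exact partial sum by $O(m\epsilon\alpha)$. Hence it varies there by
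$O(m\epsilon\alpha)$ and keeps a modulus of at least $\alpha/(20m)$, so it takes only $O(m^2)$
values. Its level sets are intervals and $\Psi$ is a function of $\Psi_1$, which proves the claim.

Now choose floating point numbers $t_k$ and $t_k'$ such that the exact heads of the two runs are
within $\omega/8$ of the points at one quarter and three quarters of $\mathcal J$, respectively.
The values required for this lie within $\epsilon\Gamma\le1$ of $t_k^\circ$, as we check below,
and the spacing there is $O(\epsilon)$, far below $\omega$. Since $w\epsilon\beta$ is also far
below $\omega$, both computed heads lie in $\mathcal J$. So $s_k=s_k'$, and the runs agree at
step $k$. The difference of the exact heads is
$$
\nu_k=e_k^T(T'-T)a_{k-1}\in[\omega/4,\,\omega].
$$
As for the tolerance, $|t_k-t_k^\circ|\le\epsilon\alpha$ and
$|t_k'-t_k|\le\omega+\beta\max_{j<k}|t_j'-t_j|$. By induction both are
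$\lesssim\epsilon\Pi_m(1+\beta)^w\le\epsilon\,1.65^m$. This is below $\epsilon\Gamma/2$ for large
$m$, because $1.65<\sqrt3$.

Finally, subtract the two recurrences \eqref{res}. The differences $y_k=r_k'-r_k$ satisfy $y_m=0$
and
$$
y_k=(I+\gamma_kJ_k)(y_{k-1}+\nu_ke_k)+(T_k'-T_k)f_k,\qquad m<k\le l .
$$
Here $\gamma_k>0$ and $\nu_k>0$. So the $\nu_k$ contribute to $y_l$ a nonnegative vector, whose
entries sum to at least $\nu_{m+1}\prod_{m<k\le l}(1+\gamma_k)\gtrsim\epsilon\Pi_l$. The terms
with $f_k$ contribute a vector of 1-norm $\lesssim\epsilon\Gamma\cdot\epsilon\Pi_l$. Since
$\epsilon\Gamma\le\Gamma^{-2}$ is exponentially small, \eqref{twin} follows.
\end{proof}

\subsection{Growth of the residual and of the error}

We are now in a position to prove the lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$, $T'$ and $y$ be as in Lemma~\ref{lem:twin}. Taking 1-norms in \eqref{res} and using
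\eqref{close}, we find for both runs that
\begin{equation}\label{upper}
\|r_k\|_1\lesssim\epsilon\Pi_k\qquad\mbox{for all }k .
\end{equation}
By Lemma~\ref{lem:ref}(a) and \eqref{vals}, $\|a_l^\circ\|_1\lesssim\Pi_l/W$, and hence
$\|a_k^\circ\|_1\lesssim\Pi_k/W$ for all $k\ge l$. For $k>l$, therefore, \eqref{res},
\eqref{close} and \eqref{upper} show that $r_k-(I+\gamma_k^\circ J_k)r_{k-1}$ has 1-norm
$\lesssim\epsilon\Pi_k/W$. With
$\cM=(I+\gamma_{n-1}^\circ J_{n-1})\cdots(I+\gamma_{l+1}^\circ J_{l+1})$, this gives
\begin{equation}\label{diff}
r_{n-1}'-r_{n-1}=\cM y+\varphi,\qquad \|\varphi\|_1\lesssim\epsilon\Pi_{n-1}/W .
\end{equation}

We test \eqref{diff} against $v=Za_{n-2}^\circ$. Write $a=a_l^\circ$ and
$d^\circ=d_{n-2}^\circ=d_{n-1}^\circ$. Then $v=Z\cM a$, and by Lemma~\ref{lem:ref}(a) and
\eqref{vals},
\begin{equation}\label{test}
v[0]=0,\qquad v^TT^\circ v=d^\circ,\qquad
\|v\|\approx a(1)(1+\sigma)^N\approx W\Gamma\sqrt{d^\circ},\qquad
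\Pi_{n-1}\approx\Gamma\|v\| .
\end{equation}
Let $(A(z),B(z))$ be the first row of $(1-\sigma^2)^{N/2}S(\sigma,z)^N$. For $u\in\cS_l$ and
$\tilde u=J_lu$ we have $(\cM u)(z)=A(z)u(z)+B(z)\tilde u(z)$. The polynomials $A$ and $B$ have
degree at most $N$ and nonnegative coefficients, and $A(1)+B(1)=(1+\sigma)^N$. Thus
\begin{equation}\label{AB}
\|A\|^2+\|B\|^2\le\|A+B\|^2,\qquad \|A+B\|^2\ge(1+\sigma)^{2N}/(N+1).
\end{equation}
By Parseval's identity,
$$
v^T\cM y=\frac1{2\pi}\int_{-\pi}^{\pi}\overline{z(Aa+B\tilde a)}\,(Ay+B\tilde y)\,d\theta .
$$
For $|\theta|\le m^{-4}$, \eqref{twin} shows that $y(z)$ and $\tilde y(z)$ equal
$y(1)(1+O(1/m))$. With Lemma~\ref{lem:ref}(b), the integrand there is
$$
a(1)y(1)\big[\,|A+B|^2+O(1/m)(|A|^2+|B|^2)\big].
$$
For $|\theta|>m^{-4}$, \eqref{ell} gives
$|A|,|B|\lesssim(1-\sigma^2)^{N/2}\le(1+\sigma)^N/\Gamma$. Also $|a(z)|\lesssim\Gamma a(1)$ and
$|y(z)|\le2y(1)$. So on this set both the integrand and $a(1)y(1)|A+B|^2$ are
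$\lesssim a(1)y(1)(1+\sigma)^{2N}/\Gamma$ in modulus, which is negligible by \eqref{AB}. Hence,
for large $m$,
$$
v^T\cM y\ge\tfrac12a(1)y(1)\|A+B\|^2\gtrsim\epsilon\Pi_{n-1}\|v\| .
$$
In contrast, $|v^T\varphi|\lesssim\epsilon\Pi_{n-1}\|v\|/W$. The powers of $m$ hidden in these two
estimates do not depend on $K$. So, with $K$ large enough, one of the two matrices, say $T$,
has a residual $r=r_{n-1}$ with
\begin{equation}\label{corr}
|v^Tr|\gtrsim\epsilon\Pi_{n-1}\|v\| .
\end{equation}
By \eqref{test} and \eqref{close}, it follows that $\|r\|\gtrsim\epsilon\Gamma\|a_{n-1}\|$.

Let $u=a_{n-1}-a_{n-1}^*$. Then $Tu-r$ is a multiple of $e_0$, and $u[0]=v[0]=0$. So
$v^Tr=v^TTu$ and $u^TTu=u^Tr$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(v^Tr)^2\le(v^TTv)(u^TTu)\le2d^\circ\|u\|\|r\| .
\end{equation}
By \eqref{corr}, \eqref{upper} and \eqref{test},
$$
\|u\|\gtrsim\epsilon\Pi_{n-1}\|v\|^2/d^\circ\approx\epsilon W^2\Gamma^3\|a_{n-1}\| .
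$$

For $b=e_{n-1}$ we have $x_{n-2}=0$. So the computed $x$ differs from
$\tilde x=J_{n-1}a_{n-1}/d_{n-1}$ by $O(\epsilon)\|\tilde x\|$, which is negligible against
$\epsilon\Gamma\|\tilde x\|$. Moreover, $T\tilde x-b=J_{n-1}r/d_{n-1}$. The vector
$u=d_{n-1}J_{n-1}(\tilde x-x^*)$ satisfies $Tu=r$, and hence \eqref{cs}. Thus the two lower bounds
carry over to $x$.

Finally, $\|T\|\approx1$, $\kappa^{1/2}\approx W\Gamma$ and $1\le W\le m^K$. Also
$\|a_{n-1}^*\|\le2\|a_{n-1}\|$ and $\|x^*\|\le2\|x\|$ by Theorems~\ref{thm:durbin} and
\ref{thm:main}. All assertions follow on taking $C$ large enough.
\end{proof}

Since $m$ is of order $\log\kappa$, the lower bounds match \eqref{main} up to powers of
$\log\kappa$. For a given small $\epsilon$, take the largest $m$ that the theorem allows. Then
$\kappa$ equals $\epsilon^{-2/3}$ up to powers of $\log(1/\epsilon)$, and the relative error is at
least a negative power of $\log(1/\epsilon)$. A backward stable solver would have an error of
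about $\epsilon^{1/3}$ on the same matrix.

\section{Conclusions and future work}\label{sec6}

We have compared the computed Levinson--Durbin process with the exact isometric Arnoldi process
defined by its own reflection coefficients. The local errors are transported by orthogonal
matrices and shifts and are amplified by a single triangular factor. As a consequence, the
algorithm is weakly stable for all orders and all signs of the reflection coefficients. Up to
powers of $n$, its worst backward error is $\kappa^{1/2}\epsilon$ and its worst forward error is
$\kappa^{3/2}\epsilon$. In the range where $n^3\kappa^{3/2}\epsilon$ is small, refinement in
working precision restores backward stability.

Several points are left open. We have not tried to optimize the factor $n^3$, and for small $n$
the bound \eqref{cyb} can be the better one. The upper bounds hold for every summation order,
whereas Theorem~\ref{thm:lower} is proved for summation from left to right. That theorem is
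asymptotic in the precision and makes no claim about a particular format such as IEEE double
precision. It shows that the error can become large near $\kappa=\epsilon^{-2/3}$, but not that
the process breaks down there. It would also be of interest to find the exponents for the split
Levinson algorithm and for the block Toeplitz recursions.

\end{document}
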